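\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\an{{\rm an}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{When a valuation determines an \'etoile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the \'etoiles over a complex manifold which can be recovered from a valuation on a single analytic local ring. They are those for which the centers of all composite valuations have eventually constant dimension, and also those along which a form of Chow's lemma holds. Every \'etoile has these properties in dimension at most three, and we give counterexamples in every higher dimension. We also find all of the ordered groups which are value groups of \'etoiles.
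\end{abstract}

\maketitle

\section{Introduction}

Zariski's approach to birational geometry rests on the fact that a compatible choice of a point on every blow up of an algebraic variety is the same thing as a valuation of its function field. One valuation, on a field which is known in advance, controls all of the blow ups.

In analytic geometry one must also blow up subspaces which are only defined on an open set, and the role of a valuation is taken by Hironaka's notion of an \'etoile \cite{H2}. Suppose that $X$ is a connected complex manifold of dimension $n\ge 1$. An \'etoile $e$ over $X$ is a certain directed family of finite sequences of local blow ups $Y\rightarrow X$, each with a marked point $e_Y$. We call these spaces $Y$ the models of $e$. Every \'etoile over a reduced analytic space has a nonsingular connected model, so nothing is lost by starting with a manifold.

Cutkosky \cite{C1} showed that the limit $V_e$ of the rings $\mathcal O_{Y,e_Y}$ is a valuation ring, and that its valuation $\nu_e$ satisfies Abhyankar's inequality. He raised the problem of finding how much of the classical theory carries over to \'etoiles. Now the quotient field of $V_e$ is itself built from $e$, so $\nu_e$ does not give a description of $e$ in the sense of Zariski. For that one needs the following property.

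\begin{Definition}\label{DefDet}
An \'etoile $e$ is determined by its valuation on a model $Y$ if $e$ is the only \'etoile which has $Y$ as a model, has the marked point $e_Y$, and induces the same valuation as $e$ on $\mathcal O_{Y,e_Y}$.
\end{Definition}

It is easy to see that this can fail for $Y=X=\CC^3$ (Example \ref{Ex3}). The real question is whether the failure disappears after finitely many local blow ups.

A second question is suggested by Example 7.1 of \cite{C1}. A prime ideal $Q$ of $V_e$ has a center on each model $Y$, which is an irreducible analytic germ at $e_Y$. For algebraic varieties the dimension of the center cannot decrease under blowing up, so it stabilizes. Cutkosky found a chain of models on which it is alternately $3$ and $2$. Behavior of this kind was a principal obstacle to his proof of local monomialization of analytic maps \cite{C2}. The chain in his example is not required to be cofinal, so one can again ask whether the phenomenon disappears on all sufficiently high models.

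Our main theorem says that these two questions are the same.

\begin{Theorem}(Theorem \ref{Main})\label{IntroMain} The following are equivalent for an \'etoile $e$ over $X$.
\begin{enumerate}
\item[1)] The \'etoile $e$ is determined by its valuation on some model.
\item[2)] There is a model $Y$ such that every model of $e$ is dominated by a model which is an open subset of a single local blow up of $Y$.
\item[3)] For each prime ideal $Q$ of $V_e$, the center of $Q$ has the same dimension on all sufficiently high models.
\end{enumerate}
When these conditions hold, the value group of $e$ is generated by the values of the functions on one model.
\end{Theorem}

We find exactly the dimensions in which these conditions always hold.

\begin{Theorem}(Theorem \ref{Low}) The conditions of Theorem \ref{IntroMain} hold if $n\le 3$. They hold in any dimension if $\nu_e$ has rank $1$ or rational rank $n$.
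\end{Theorem}

\begin{Example}(Example \ref{Ex4}) For every $n\ge 4$ there is an \'etoile $e$ over $\CC^n$ which is not determined by its valuation on any model. Along a cofinal sequence of nonsingular models, the center of a prime ideal of $V_e$ has dimension alternately $2$ and $n-1$. The value group of $e$ is not finitely generated, although its restriction to each model has a finitely generated value group.
\end{Example}

This is the largest oscillation that can persist (Lemma \ref{Range}). Thus Zariski's description of birational geometry by valuations extends to \'etoiles, after finitely many local blow ups, if and only if $n\le 3$.

Our last result is the converse of Cutkosky's theorems on value groups, which give the ``only if'' part of the statement.

\begin{Theorem}(Theorem \ref{Groups}) A nonzero ordered abelian group $\Gamma$ is the value group of an \'etoile over $X$ if and only if either $\Gamma$ has rational rank less than $n$, or $\Gamma\cong\ZZ^n$ as an unordered group.
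\end{Theorem}

The difficult implication in Theorem \ref{IntroMain} is that 3) implies 1). An algebraic blow up can raise the dimension of a center, and passing to the analytic local ring can lower it, so we must show that these effects cannot cancel on every model. This is done with an algebraicity criterion for analytic hypersurfaces, proven in Section \ref{SecAlg}. It may be viewed as a converse to Osgood's example \cite{O}.

The remaining part of that proof is close in spirit to the work of Heinzer and Sally \cite{HS}, and of Herrera Govantes, Olalla Acosta, Spivakovsky and Teissier \cite{HOST}, on extending a valuation to a henselization or a completion. In Example \ref{Ex4}, the idea of iterating an example of Osgood type is taken from \cite{C1}, which builds on \cite{HLT}. What is new there is that the sequence is cofinal. The algebraic counterparts of Theorem \ref{Groups} are due to MacLane and Schilling \cite{MS} and Kuhlmann \cite{K}. In its proof we evaluate analytic functions at generalized power series, as in \cite{DMM}, and we use the regularization theorem of \cite{C1}.

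\section{Preliminaries on \'etoiles}\label{SecPre}

A local blow up of an analytic space is the blow up of a coherent ideal on an open subset, followed by the inclusion of that subset. If $Y\rightarrow X$ is a finite sequence of local blow ups, then $Y$ is reduced of pure dimension $n$, and $Y\rightarrow X$ is a local isomorphism on a dense open set. There is at most one $X$-morphism $Y'\rightarrow Y$ between two such sequences. If there is one, we say that $Y'$ dominates $Y$ and write $Y'\ge Y$.

\begin{Definition}(Definition 2.1 \cite{H2})\label{DefEt} An \'etoile over $X$ is a family $e$ of finite sequences of local blow ups of $X$ which is maximal subject to the following conditions.
\begin{enumerate}
\item[1)] No member of $e$ is empty.
\item[2)] Any two members are dominated by a third.
\item[3)] Each member $Y$ is dominated by a member whose image in $Y$ is relatively compact.
\end{enumerate}
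\end{Definition}

By maximality, a sequence which is dominated by a model of $e$ is a model of $e$. We will use the following facts.

\begin{enumerate}
\item[(E1)] A family satisfying 1) - 3) is contained in an \'etoile. Each model $Y$ has a point $e_Y$, and morphisms of models preserve these points (Lemmas 2.2 and 2.3 \cite{H2}).
\item[(E2)] The nonsingular models are cofinal. The union $V_e$ of their local rings $\mathcal O_{Y,e_Y}$ is a valuation ring with residue field $\CC$ (Lemmas 4.3 and 6.1 \cite{C1}).
\item[(E3)] If $Y$ is a model and $\mathcal I$ is a coherent ideal on a neighborhood of $e_Y$ whose image in $V_e$ is nonzero, then the blow up of $\mathcal I$ is a model (Lemma 4.2 \cite{C1}).
\item[(E4)] The value group $\Gamma_e$ of $V_e$ has rational rank at most $n$, and is isomorphic to $\ZZ^n$ if equality holds (Lemma 6.3 and Theorem 6.4 \cite{C1}).
\end{enumerate}

In particular, $\Gamma_e$ is countable and $V_e$ has finitely many prime ideals.

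Models are allowed to be singular. For any model $Y$, the kernel of $\mathcal O_{Y,e_Y}\rightarrow V_e$ is a minimal prime, since morphisms of models are generically local isomorphisms. So the image $A_Y$ is an analytic local domain of dimension $n$. Let $K_Y$ be its quotient field and $\nu_Y$ be the restriction of $\nu_e$ to $K_Y$. The data which are fixed in Definition \ref{DefDet} are $e_Y$, $A_Y$ and $\nu_Y$. If $e$ is determined by its valuation on $Y$, then it is determined by its valuation on every model $Y'\ge Y$.

The center on $Y$ of a prime ideal $Q$ of $V_e$ is the germ with local ring $A_Y/(Q\cap A_Y)$. We set
$$
d_Y(Q)=\dim A_Y/(Q\cap A_Y).
$$

Analytic local rings are excellent and Henselian. We will freely use resolution of singularities and principalization of ideals, for excellent local rings of residue characteristic zero and for analytic germs (\cite{H1}, \cite{BM}). Any finite subset of $V_e$ lies in some $A_Y$, so elements of the maximal ideal of $V_e$ can be substituted into convergent power series.

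By a directed system of germs we will mean a family $(Y_i,p_i)$, where $Y_i$ is a sequence of local blow ups of $X$ and $p_i$ is a nonsingular point of $Y_i$, such that any two of these germs are dominated by a third. An \'etoile $e$ contains the system if $Y_i\in e$ and $e_{Y_i}=p_i$ for all $i$.

\begin{Lemma}\label{System} Every directed system of germs $(Y_i,p_i)$ is contained in an \'etoile $e$. If $V=\bigcup\mathcal O_{Y_i,p_i}$ is a valuation ring, then $e$ is unique, the open neighborhoods of the points $p_i$ are cofinal in $e$, and $V_e=V$.
\end{Lemma}

\begin{proof} The open neighborhoods of the $p_i$ satisfy 1) - 3) of Definition \ref{DefEt}, so they belong to an \'etoile $e$. The point $e_{Y_i}$ lies in every neighborhood of $p_i$, so it is $p_i$.

Suppose that $V$ is a valuation ring, that $e$ is any \'etoile containing the system, and that $Z_r\rightarrow\cdots\rightarrow Z_0=X$ is a model of $e$. Assume that some germ $(Y_i,p_i)$ maps to $Z_j$. Then $p_i$ maps to $e_{Z_j}$. The ideal $I$ which is blown up to obtain $Z_{j+1}$ is invertible on $Z_{j+1}$, so its image in $V_e$ is nonzero. Since $IV$ is principal, $I\mathcal O_{Y_l,p_l}$ is nonzero and principal for some $l$, and so $(Y_l,p_l)$ maps to $Z_{j+1}$. By induction we obtain cofinality, and hence $V_e=V$. If $f$ is another \'etoile containing the system, then $e\cup f$ satisfies 1) - 3), so $e=f$.
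\end{proof}

It follows that an \'etoile can always be specified by an infinite sequence of points.

\begin{Proposition} Every \'etoile $e$ contains a sequence $\cdots\rightarrow Y_1\rightarrow Y_0=X$ of local blow ups with nonsingular centers such that the neighborhoods of the points $e_{Y_m}$ are cofinal in $e$.
\end{Proposition}

\begin{proof} Each ring $A_Y$ has only countably many ideals of the form $\{f\mid \nu_e(f)\ge\gamma\}$. By principalization, (E3) and a diagonal argument, we can choose the sequence so that each such ideal of each $A_{Y_m}$ becomes principal in some $A_{Y_l}$. It is then generated by any of its elements of least value. Thus if $f,g\in A_{Y_m}$ are nonzero and $\nu_e(f)\ge\nu_e(g)$, then $f/g\in A_{Y_l}$ for some $l$. So $\bigcup A_{Y_m}$ is a valuation ring, and Lemma \ref{System} applies.
\end{proof}

\section{Algebraic transforms}\label{SecTr}

Suppose that $Y$ is a sequence of local blow ups of $X$, that $p\in Y$, and that $A$ is the local ring of an irreducible component of the germ $(Y,p)$. Let $\nu$ be a valuation of the quotient field of $A$ which dominates $A$ and has residue field $\CC$.

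A transform of $A$ along $\nu$ is a regular local ring $R$ which is the localization at the center of $\nu$ of a ring $A[f_1/f_0,\ldots,f_s/f_0]$, where $f_i\in A$ and $\nu(f_i)\ge\nu(f_0)$. By resolution of singularities, the transforms form a directed set whose union is the valuation ring of $\nu$.

Lift the $f_i$ to $\mathcal O_{Y,p}$, and multiply them by a function which is nonzero in $A$ and vanishes on the other components. Blowing up the resulting ideal gives a local blow up $Y_R\rightarrow Y$, with a nonsingular point $p_R$ corresponding to $R$. Let $R^{\an}$ be the local ring at this point. The map $R\rightarrow R^{\an}$ induces an isomorphism of completions, so it is faithfully flat.

The germs $(Y_R,p_R)$ form a directed system. An \'etoile $e$ contains this system if and only if $Y\in e$ and $(e_Y,A_Y,\nu_Y)=(p,A,\nu)$. Indeed, if $e$ contains the system then $V_e$ dominates every $R$, and hence dominates the valuation ring of $\nu$. Conversely, $Y_R\in e$ by (E3), and $e_{Y_R}$ is located by the residues of the $f_i/f_0$. By Lemma \ref{System}, \emph{every such valuation $\nu$ is induced by an \'etoile}.

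When $Y$ is a model of $e$, we define
$$
A_Y^*=\bigcup_R R^{\an}\subset V_e,
$$
where $R$ runs over the transforms of $A_Y$ along $\nu_Y$.

\begin{Proposition}\label{Unique} The following are equivalent for a model $Y$ of $e$.
\begin{enumerate}
\item[a)] The \'etoile $e$ is determined by its valuation on $Y$.
\item[b)] $A_Y^*$ is a valuation ring.
\item[c)] Every model of $e$ is dominated by a model which is an open subset of a local blow up of $Y$.
\item[d)] $A_Y^*=V_e$.
\end{enumerate}
If they fail, then uncountably many \'etoiles induce $(e_Y,A_Y,\nu_Y)$.
\end{Proposition}

\begin{proof} By Lemma \ref{System} and the remarks above, b) implies a) and c). Every nonzero ideal of $A_Y$ becomes principal in some transform, so c) implies d). Certainly d) implies b).

Suppose that b) fails. Choose $u$ in the quotient field of $A_Y^*$ with $u,u^{-1}\notin A_Y^*$. For all large $R$ we can write $u=g/h$, where $g$ and $h$ are relatively prime nonunits of the regular local ring $R^{\an}$. Then $R^{\an}[u]\cong R^{\an}[T]/(hT-g)$, and its quotient by the maximal ideal of $R^{\an}$ is $\CC[T]$. Taking the limit, $A_Y^*[u]/\mathfrak mA_Y^*[u]\cong\CC[T]$, where $\mathfrak m$ is the maximal ideal of $A_Y^*$.

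Hence for each $c\in\CC$ there is a valuation $\mu_c$ with residue field $\CC$ which dominates the localization of $A_Y^*[u]$ at $(\mathfrak m,u-c)$. It extends $\nu_Y$. Fix $R$ such that $u$ lies in the quotient field of $R^{\an}$. The restriction of $\mu_c$ to this field is induced by an \'etoile. These \'etoiles all induce $(e_Y,A_Y,\nu_Y)$, and they are distinct since the residue of $u$ is $c$.
\end{proof}

\begin{Lemma}\label{Rank} Suppose that $S$ is a transform of $A$, and that $R$ is either $A=A^{\an}$ or a transform contained in $S$. Let $\mathfrak r$ be a prime ideal of $S$, let $\mathfrak q=\mathfrak r\cap R$, and let $\mathfrak r'$ be a minimal prime of $\mathfrak rS^{\an}$. Then the map of analytic germs $Z(\mathfrak r')\rightarrow Z(\mathfrak qR^{\an})$ has generic rank $\dim R/\mathfrak q$, and $\mathfrak r'\cap R^{\an}$ is a minimal prime of $\mathfrak qR^{\an}$.
\end{Lemma}

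\begin{proof} The ring $R^{\an}/\mathfrak qR^{\an}$ has the same completion as the excellent domain $R/\mathfrak q$, so it is reduced of pure dimension $\dim R/\mathfrak q$ (7.8.3 \cite{EGA}).

The inclusion $R/\mathfrak q\subset S/\mathfrak r$ is a localization of a dominant morphism of integral schemes of finite type over $A$. As the characteristic is zero, there is an $h\in S\setminus\mathfrak r$ such that this morphism is smooth where $h\ne0$. The associated analytic map is therefore open where $h\ne 0$. By flatness, $\mathfrak r'\cap S=\mathfrak r$, so $h\notin\mathfrak r'$. Thus the map is open at the general points of $Z(\mathfrak r')$, which proves the first statement. The map factors through $Z(\mathfrak r'\cap R^{\an})$, so this germ has dimension $\dim R/\mathfrak q$. This proves the second.
\end{proof}

\section{An algebraicity criterion for analytic hypersurfaces}\label{SecAlg}

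Let $x=(x_1,\ldots,x_d)$ be coordinates on $\CC^d$, where $d\ge1$, and let $T$ be the affine coordinate on $\PP^1$. We identify $\PP^1$ with the line $L=\{0\}\times\PP^1$ in $\CC^d\times\PP^1$. A hypersurface germ at the origin can extend along $L\setminus\{\infty\}$ without being algebraic in $T$, as $x_1+x_2e^T=0$ shows. We prove that it is algebraic if the omitted point can be chosen freely.

\begin{Proposition}\label{Criterion} Suppose that $Z$ is an irreducible germ of a hypersurface at the origin of $\CC^d\times\PP^1$. Suppose that for each $c\in\CC\setminus\{0\}$ there is a hypersurface $H_c$ in a neighborhood of $L\setminus\{c\}$ whose germ at the origin contains $Z$. Then a nonzero polynomial in $\CC\{x\}[T]$ vanishes on $Z$.
\end{Proposition}

\begin{proof} We may assume that the neighborhood meets $L$ exactly in $L\setminus\{c\}$. Let $\rho_c:\tilde H_c\rightarrow H_c$ be the normalization, and let $z_c$ be the point over the origin which corresponds to the branch $Z$. The reduced analytic set $\rho_c^{-1}(L)$ is finite over $L\setminus\{c\}$. So it is an unramified covering, possibly empty, outside of a closed discrete subset $B_c$ of $L\setminus\{c\}$.

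\emph{Step 1. Minimal extensions of $Z$.} Let $K\subset L\setminus\{c\}$ be a compact set containing $0$, which is the complement of one or two open discs. By an analytic germ along $K$ we mean an analytic subset of a neighborhood of $K$ in $\CC^d\times\PP^1$, two of these being identified if they agree near $K$.

The compact semianalytic set $\rho_c^{-1}(K)$ has finitely many connected components. Let $C_c(K)$ be the one containing $z_c$. Since $\rho_c$ is proper, for a small neighborhood $U$ of $K$ there is an open and closed subset $N$ of $\rho_c^{-1}(U)$ with $N\cap\rho_c^{-1}(K)=C_c(K)$. The map $N\rightarrow U$ is finite, so its image is a hypersurface. Let $Z_c(K)$ be the germ of this image along $K$. At a point $a\in K$ it consists of the branches of $H_c$ given by the points of $C_c(K)$ over $a$.

We claim that $Z_c(K)$ is the smallest analytic germ along $K$ which contains $Z$. If $W$ is such a germ, then $z_c$ is an interior point of $\rho_c^{-1}(W)$. The interior of an analytic subset of a normal space is open and closed. So the interior of $\rho_c^{-1}(W)$ contains the connected set $C_c(K)$, and $Z_c(K)\subset W$.

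\emph{Step 2. Removing a disc.} Suppose that $K$ is the complement of one open disc, and that $\Delta'$ is an open disc whose closure lies in the interior of $K$ and avoids $B_c\cup\{0\}$. The part of $C_c(K)$ over the closure of $\Delta'$ is a finite disjoint union of closed discs. Their boundary circles are connected. So a partition of $C_c(K)\setminus\rho_c^{-1}(\Delta')$ into two nonempty closed sets would extend, by filling in the discs, to such a partition of $C_c(K)$. Hence
$$
C_c(K\setminus\Delta')=C_c(K)\setminus\rho_c^{-1}(\Delta'),
$$
and the restriction of $Z_c(K)$ to $K\setminus\Delta'$ is $Z_c(K\setminus\Delta')$.

\emph{Step 3. Gluing.} We first find distinct $c,c'\in\CC\setminus\{0\}$ with $c'\notin B_c$ and $c\notin B_{c'}$. Take disjoint closed discs $F,F'\subset\CC\setminus\{0\}$ and distinct points $c_1,c_2,\ldots$ of $F$. Each $B_{c_i}\cap F'$ is finite, so some $c'\in F'$ lies in none of the $B_{c_i}$. Since $B_{c'}\cap F$ is finite, some $c=c_i$ is not in $B_{c'}$.

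Now choose small open discs $\Delta$ about $c$ and $\Delta'$ about $c'$. We require that their closures be disjoint and not contain $0$, that the closure of $\Delta$ avoid $B_{c'}$, and that the closure of $\Delta'$ avoid $B_c$. Let $K=L\setminus\Delta$ and $K'=L\setminus\Delta'$. By Steps 1 and 2, both $Z_c(K)$ and $Z_{c'}(K')$ restrict to the smallest analytic germ along $K\cap K'$ which contains $Z$. The interiors of $K$ and $K'$ cover $L$, so these germs glue to a hypersurface $H\supset Z$ in $P\times\PP^1$, for a small polydisc $P$.

Every line bundle on $P\times\PP^1$ is the pull back of some $\mathcal O_{\PP^1}(m)$. Thus $H$ is defined by a nonzero polynomial in $T$ whose coefficients are holomorphic on $P$.
\end{proof}

\section{The centers of a composite valuation}\label{SecMain}

We will say that a prime ideal $Q$ of $V_e$ is stable on a model $Y$ if $d_{Y'}(Q)=d_Y(Q)$ for all models $Y'\ge Y$.

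\begin{Lemma}\label{Residue} Suppose that $Q$ is stable on $Y$. Then the residue field of the valuation ring $(V_e)_Q\cap K_Y$ is algebraic over the quotient field of $D=A_Y/(Q\cap A_Y)$.
\end{Lemma}

\begin{proof} Let $d=\dim D$, and choose $x_1,\ldots,x_d\in A_Y$ which map to a system of parameters of $D$. Then $D$ is finite over its subring $\CC\{x\}$.

Suppose that $v\in K_Y$ is nonzero and $\nu_Y(v)>0$. Let $P_v$ be the kernel of the map $\CC\{x,T\}\rightarrow V_e/Q$ which sends $T$ to the class of $v$. Blowing up the ideal generated by a numerator and a denominator of $v$ gives a model $Y'\ge Y$, and $A_{Y'}$ is the image of $A_Y\{T\}$ under $T\mapsto v$. So $A_{Y'}/(Q\cap A_{Y'})$ is a finite extension of $\CC\{x,T\}/P_v$. Since $d_{Y'}(Q)=d$, \emph{the prime ideal $P_v$ has height one}.

Let $u\in(V_e)_Q\cap K_Y$. We must show that its residue is algebraic over $D$. After inverting $u$ if necessary and subtracting a constant, we may assume that $\nu_Y(u)>0$ and $u\notin Q$. If $d=0$ then $P_u=(T)$, which contradicts $u\notin Q$. So $d\ge1$, and $P_u$ defines an irreducible hypersurface germ $Z$ in $\CC^d\times\CC$.

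For $c\in\CC\setminus\{0\}$, the element $v=x_1/(u-c)$ has positive value. Choose a nonzero $G_c\in P_v$. The function
$$
G_c\left(x,\frac{x_1}{T-c}\right)
$$
is holomorphic in a neighborhood of $L\setminus\{c\}$, including the point $T=\infty$. It does not vanish on any open set, and its germ at the origin lies in $P_u$. By Proposition \ref{Criterion}, $P_u$ contains a nonzero element of $\CC\{x\}[T]$. Thus the residue of $u$ is algebraic over $D$.
\end{proof}

\begin{Proposition}\label{StableDet} Suppose that every prime ideal of $V_e$ is stable on $Y$. Then $e$ is determined by its valuation on $Y$, and $\Gamma_e$ is the value group of $\nu_Y$.
\end{Proposition}

\begin{proof} For a transform $R$ of $A_Y$, let $R^h\subset R^{\an}$ be its henselization. The union $V^h$ of the rings $R^h$ is the henselization of the valuation ring of $\nu_Y$. So $V^h$ is a valuation ring with the same value group as $\nu_Y$ (Tag 0ASK \cite{St}), and its quotient field is algebraic over $K_Y$. We will prove that
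\begin{equation}\label{Claim}
\mbox{each nonzero $f\in A_Y^*$ is a unit of $A_Y^*$ times an element of $V^h$.}
\end{equation}
Then $A_Y^*$ is a valuation ring with the same value group as $\nu_Y$, and the proposition follows from Proposition \ref{Unique}.

\emph{Step 1. Comparison of centers.} Fix a prime $Q$ of $V_e$ and a transform $R$. Let $d=d_Y(Q)$ and $\mathfrak q=Q\cap R^h$. By Lemma \ref{Residue} and the dimension formula, $\dim R/(Q\cap R)=d$. Hence $\dim R^h/\mathfrak q\le d$.

The completion of an excellent Henselian local domain is a domain (18.9.2 \cite{EGA}). The ring $R^{\an}/\mathfrak qR^{\an}$ has the same completion as $R^h/\mathfrak q$, so it is a domain of dimension at most $d$. Its quotient $R^{\an}/(Q\cap R^{\an})$ has dimension $d$, since $Q$ is stable. Therefore
\begin{equation}\label{Ext}
Q\cap R^{\an}=\mathfrak qR^{\an}.
\end{equation}

Let $k\subset k'$ be the quotient fields of $R^h/\mathfrak q$ and $R^{\an}/\mathfrak qR^{\an}$. Suppose that $l$ is a finite extension of $k$. The normalization of $R^h/\mathfrak q$ in $l$ is finite, and is an excellent Henselian local domain, so its completion is a domain. As $k'$ lies in the quotient field of the completion of $R^h/\mathfrak q$, it follows that $l\otimes_kk'$ is a field. Thus
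\begin{equation}\label{Disj}
\mbox{$k'$ is linearly disjoint over $k$ from every algebraic extension of $k$.}
\end{equation}

\emph{Step 2. Proof of (\ref{Claim}).} Let $Q$ be the smallest prime of $V_e$ containing $f$. If there is none, then $f$ is a unit. Since $V_e$ has finitely many primes, we may assume by descending induction that (\ref{Claim}) holds for all elements outside of $Q$.

Choose $R$ with $f\in R^{\an}$ and keep the notation of Step 1. Let $\omega$ be the valuation with ring $(V_e)_Q$. By (\ref{Ext}), it dominates the local rings
$$
S=(R^h)_{\mathfrak q}\subset S'=(R^{\an})_{\mathfrak qR^{\an}},
$$
which have residue fields $k$ and $k'$. For a value $\gamma\ge 0$, let
$$
P_\gamma=\{a\in S\mid\omega(a)\ge\gamma\},\qquad P_\gamma^+=\{a\in S\mid\omega(a)>\gamma\}.
$$
Since $Q$ is the radical of $fV_e$, the ideal $P^+_{\omega(f)}$ contains a power of $\mathfrak q$, and so has finite colength. Hence $\omega$ takes only finitely many values $\le\omega(f)$ on $S$. Let $\gamma$ be the largest value of $\omega$ on $S$ for which $f\in P_\gamma S'$. As $S$ is Noetherian, $P_\gamma^+$ is zero or is $P_{\gamma'}$ for the next value $\gamma'$. So $f\notin P_\gamma^+S'$.

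Choose $g_1,\ldots,g_m\in R^h$ which give a basis of the $k$-vector space $P_\gamma/P_\gamma^+$, and write
$$
f\equiv b_1g_1+\cdots+b_mg_m \pmod{P_\gamma^+S'}
$$
with $b_i\in S'$. The maximal ideal of $S'$ is $\mathfrak qS'$, and $\mathfrak qP_\gamma\subset P_\gamma^+$, so some $b_i$ is a unit. The residues of the $g_i/g_1$ in the residue field of $\omega$ are linearly independent over $k$. They are algebraic over $k$, by Lemma \ref{Residue} and because the $g_i$ are algebraic over $K_Y$. By (\ref{Disj}), they are linearly independent over $k'$. Consequently $\omega(f)=\gamma$.

Clearing denominators, there is an $s\in R^{\an}\setminus Q$ such that $sf\in(P_\gamma\cap R^h)R^{\an}$. The finitely generated ideal $(P_\gamma\cap R^h)V^h$ is generated by one element $g$, and $\omega(g)=\gamma$. So $sf=gh$, where $h\in A_Y^*$ and $\omega(h)=0$. By induction, (\ref{Claim}) holds for $s$ and $h$. Hence $f$ is a unit times an element of the quotient field of $V^h$. This element lies in $V_e$, which dominates $V^h$, so it lies in $V^h$.
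\end{proof}

\begin{Theorem}\label{Main} The following are equivalent for an \'etoile $e$ over $X$.
\begin{enumerate}
\item[1)] The \'etoile $e$ is determined by its valuation on some model.
\item[2)] There is a model $Y$ such that every model of $e$ is dominated by a model which is an open subset of a single local blow up of $Y$.
\item[3)] Every prime ideal of $V_e$ is stable on some model.
\end{enumerate}
When these conditions hold, $\Gamma_e$ is the value group of $\nu_Y$ for some model $Y$.
\end{Theorem}

\begin{proof} Conditions 1) and 2) are equivalent by Proposition \ref{Unique}. If 3) holds, then the finitely many primes are stable on a common model, and Proposition \ref{StableDet} gives 1) and the last statement.

Assume 1). Choose a model $Y_0$ such that $e$ is determined by its valuation on $Y_0$, and distinct primes of $V_e$ have distinct contractions to $A_{Y_0}$. Fix a prime $Q$ and a model $Y\ge Y_0$. By Proposition \ref{Unique}, $V_e=A_Y^*$.

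For each transform $R$ of $A_Y$, let $M_R$ be the finite nonempty set of minimal primes of $(Q\cap R)R^{\an}$. By Lemma \ref{Rank}, the sets $M_R$ form an inverse system under contraction. Its limit is nonempty, so there is a prime $Q'$ of $A_Y^*=V_e$ with $Q'\cap R^{\an}\in M_R$ for all $R$. By flatness, $Q'\cap R=Q\cap R$. Thus $Q'=Q$ by our choice of $Y_0$, and $Q\cap R^{\an}\in M_R$ for all $R$.

Now let $Y'\ge Y$ be a model. Some germ $(Y_R,p_R)$ maps to $Y'$, by Lemma \ref{System}. By Lemma \ref{Rank}, the map from the center of $Q$ on $Y_R$ to its center on $Y$ has generic rank $d_Y(Q)$. It factors through the center on $Y'$, so $d_{Y'}(Q)\ge d_Y(Q)$. Thus the dimension of the center is nondecreasing on the models above $Y_0$. It is bounded by $n$, so it is eventually constant.
\end{proof}

\begin{Lemma}\label{Range} Suppose that a prime ideal $Q$ of $V_e$ is not stable on any model. Then $2\le d_Y(Q)\le n-1$ for all sufficiently high models $Y$.
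\end{Lemma}

\begin{proof} The zero ideal and the maximal ideal are stable on $X$, so $Q$ is neither of these. Once $A_Y$ contains a nonzero element of $Q$, we have $d_Y(Q)\le n-1$.

Choose $x\notin Q$ in the maximal ideal of $V_e$, and consider the models with $x\in A_Y$. On these, $d_Y(Q)\ge1$. If $d_Y(Q)=1$, then $A_Y/(Q\cap A_Y)$ is finite over $\CC\{x\}$. If this happened for a cofinal set of models, then $V_e/Q$ would be integral over $\CC\{x\}$. Each ring $A_Y/(Q\cap A_Y)$ with $x\in A_Y$ would then have dimension one, and $Q$ would be stable.
\end{proof}

\begin{Theorem}\label{Low} The conditions of Theorem \ref{Main} hold if $n\le3$, or if $\nu_e$ has rational rank $n$. If $\nu_e$ has rank $1$, then $e$ is determined by its valuation on $X$.
\end{Theorem}

\begin{proof} If $Q$ is not stable on any model, then by Lemma \ref{Range} there are at least two integers between $2$ and $n-1$. So $n\ge4$. If $\nu_e$ has rank $1$, then both of its primes are stable on $X$, and Proposition \ref{StableDet} applies.

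Suppose that the rational rank is $n$. Let $r_1$ and $r_2$ be the rational ranks of $V_e/Q$ and $(V_e)_Q$, so that $r_1+r_2=n$. For $Y$ sufficiently high, Abhyankar's inequality \cite{Ab}, applied to the quotient and to the localization of $A_Y$ at $Q\cap A_Y$, gives $r_1\le d_Y(Q)$ and $r_2\le n-d_Y(Q)$. Hence $d_Y(Q)=r_1$.
\end{proof}

\section{The value group of an \'etoile}\label{SecGr}

Fix a nonzero ordered abelian group $\Gamma$. Let $\CC((t^\Gamma))$ be the field of series with well ordered support in $\Gamma$. Let $\mathcal H$ be its valuation ring, with maximal ideal $\mathfrak n$. By Neumann's lemma \cite{N}, substitution of $\eta\in\mathfrak n^N$ defines a local homomorphism
$$
\varepsilon_\eta:\CC\{y_1,\ldots,y_N\}\rightarrow\mathcal H,
$$
which is compatible with composition of power series. An arc on an analytic local ring $\CC\{y\}/J$ is a homomorphism to $\mathcal H$ induced by some $\varepsilon_\eta$.

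\begin{Lemma}\label{Lift} Suppose that $\beta$ is an arc on $\mathcal O_{Y,p}$, and $I$ is an ideal with $\beta(I)\ne0$. Then there is a unique point of the blow up of $I$, and a unique arc at this point, which extends $\beta$.
\end{Lemma}

\begin{proof} Let $I=(f_0,\ldots,f_s)$, where $\beta(f_0)$ has the least value. The chart of the blow up on which $f_0$ generates $I$ is defined in $Y\times\CC^s$ by the saturation with respect to $f_0$ of the ideal $(f_i-T_if_0)$. An extension must lie in this chart and send $T_i$ to $\beta(f_i)/\beta(f_0)\in\mathcal H$. This determines a point and an arc on $Y\times\CC^s$. The arc kills the saturation, since $\beta(f_0)\ne0$ and $\mathcal H$ is a domain.
\end{proof}

Suppose that $\alpha$ is an arc at the origin of $\CC^N$. A lift of $\alpha$ is an arc extending $\alpha$, at a point of a sequence of local blow ups of $\CC^N$ with nonsingular centers. A lift $\beta'$ dominates a lift $\beta$ if there is a morphism of their germs over $\CC^N$ under which $\beta'$ restricts to $\beta$. Such a morphism is injective on local rings. We call $\alpha$ generic if all of its lifts are injective.

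\begin{Lemma}\label{Family} Suppose that $\mathcal L$ is a nonempty set of injective lifts of $\alpha$, and that each nonzero ideal in the local ring of a member of $\mathcal L$ becomes principal on a member which dominates it. Then any lift of $\alpha$ and any member of $\mathcal L$ are dominated by a common member of $\mathcal L$. In particular, $\alpha$ is generic.
\end{Lemma}

\begin{proof} Let $\beta_0=\alpha,\beta_1,\ldots,\beta_r$ be the restrictions of the given lift to the successive local blow ups. Suppose that $\beta'\in\mathcal L$ dominates $\beta_j$ and the given member. Then $\beta_j$ is injective. Passing to a higher member, we may assume that the ideal of the next center is principal on the germ of $\beta'$. This germ then maps to the next blow up, and $\beta'$ restricts to $\beta_{j+1}$ by the uniqueness in Lemma \ref{Lift}.
\end{proof}

If $\alpha$ is generic, then by principalization and Lemma \ref{Lift}, the set of all its lifts satisfies the hypothesis of Lemma \ref{Family}. So their germs form a directed system, and the union of their local rings is a valuation ring. By Lemma \ref{System}, \emph{a generic arc defines an \'etoile $e$ over $\CC^N$, together with a local embedding $V_e\subset\mathcal H$} which commutes with substitution into convergent series.

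For a finite subset $\Xi$ of $\mathfrak n$, let $\delta(\Xi)$ be the least $N$ such that $\Xi$ lies in the image of $\varepsilon_\eta$ for some $\eta\in\mathfrak n^N$. Adding an element to $\Xi$ increases $\delta(\Xi)$ by at most one.

\begin{Lemma}\label{Minimal} If $N=\delta(\Xi)$ and $\Xi$ lies in the image of $\varepsilon_\eta$ with $\eta\in\mathfrak n^N$, then $\varepsilon_\eta$ is generic.
\end{Lemma}

\begin{proof} A lift which is not injective induces an injective arc on an irreducible germ of dimension less than $N$. By Lemma \ref{Lift}, this arc extends to a resolution of singularities of the germ. The image of the extension contains $\Xi$, contradicting the minimality of $N$.
\end{proof}

\begin{Lemma}\label{Unbounded} The function $\delta$ is unbounded.
\end{Lemma}

\begin{proof} Fix $k\ge1$ and let $s=t^\gamma$ for some $\gamma>0$. Define $c_1=1$ and $c_j=(jc_{j-1})^{2j}$. For $l\ge0$ and $1\le i\le k$, let
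$$
\zeta_i^{(l)}=\sum_{j>l,\ j\equiv i\ ({\rm mod}\ k)}c_js^{j-l}.
$$
Let $\beta_l$ be the arc on $\CC\{s,z_1^{(l)},\ldots,z_k^{(l)}\}$ given by $(s,\zeta^{(l)})$. The $\beta_l$ are the lifts of $\beta_0$ under successive blow ups of points.

\emph{Step 1. Each $\beta_l$ is injective.} Suppose that $G\ne0$ and $G(s,\zeta^{(l)})=0$. Not all derivatives of $G$ in the $z$ variables can vanish at $(s,\zeta^{(l)})$. Replacing $G$ with a derivative, we may assume that some $\partial G/\partial z_i$ does not. Let $bs^a$ be a term of least degree occurring in the series $\partial G/\partial z_i(s,\zeta^{(l)})$, $1\le i\le k$, and let $i$ be an index for which it occurs.

Take a large $j\equiv i\pmod k$, and let $\theta$ be the truncation of $\zeta^{(l)}$ to degrees less than $j-l$. By Taylor's formula, the coefficient of $s^{j-l+a}$ in $G(s,\theta)$ is $-bc_j$. Choose $0<\epsilon<1/2$ so that $|G|$ is bounded, say by $M$, on the polydisc of radius $2\epsilon$. Regarding $s$ as a complex variable, each component of $\theta$ has absolute value at most $2\epsilon$ for $|s|\le\epsilon/c_{j-1}$. Cauchy's estimate gives
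$$
|b|c_j\le M(c_{j-1}/\epsilon)^{j-l+a},
$$
which is false for large $j$.

\emph{Step 2. The arc $\beta_0$ is generic.} If $G(s,\zeta^{(l)})$ has order $a$ in $s$, then $G$ is $s^a$ times a unit in $\CC\{s,z^{(l+a)}\}$. So Lemma \ref{Family} applies to the set of the $\beta_l$.

\emph{Step 3. We have $N=\delta(\{s,\zeta^{(0)}_1,\ldots,\zeta^{(0)}_k\})\ge k+1$.} By Lemma \ref{Minimal}, there are a generic arc $\varepsilon_\eta$ on $\CC^N$, with \'etoile $e$, and a germ $\varphi:(\CC^N,0)\rightarrow(\CC^{k+1},0)$ such that $\beta_0=\varepsilon_\eta\varphi^*$. We apply the regularization theorem (Theorem 5.3 \cite{C1}). It gives a model $Y$ of $e$, a sequence $W\rightarrow\CC^{k+1}$ of local blow ups with nonsingular centers, and a morphism $\psi:Y\rightarrow W$ over $\varphi$, whose image lies in a subvariety of $W$ and contains an open subset of that subvariety. The subvariety thus has dimension at most $N$. The composition
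$$
\mathcal O_{W,\psi(e_Y)}\rightarrow A_Y\subset V_e\subset\mathcal H
$$
is a lift of $\beta_0$. If $N\le k$ it is not injective, contradicting Step 2.
\end{proof}

\begin{Theorem}\label{Groups} A nonzero ordered abelian group $\Gamma$ is the value group of an \'etoile over $X$ if and only if either $\Gamma$ has rational rank less than $n$, or $\Gamma\cong\ZZ^n$ as an unordered group.
\end{Theorem}

\begin{proof} Necessity is (E4). For sufficiency we may take $X$ to be a neighborhood of the origin in $\CC^n$.

Let $r$ be the rational rank of $\Gamma$. Choose positive rationally independent elements $\gamma_1,\ldots,\gamma_r$, generating a subgroup $\Gamma_0$. If $r=n$, we choose them so that $\Gamma_0=\Gamma$, and let $\Xi=\{t^{\gamma_1},\ldots,t^{\gamma_n}\}$. If $r<n$, choose $0<\lambda_1<\lambda_2<\cdots$ in $\Gamma$ whose classes generate the countable torsion group $\Gamma/\Gamma_0$. This is possible since $\Gamma_0$ is cofinal in $\Gamma$. In this case let
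$$
\Xi=\Big\{t^{\gamma_1},\ldots,t^{\gamma_r},\ \sum_{j\ge1}t^{\lambda_j}\Big\}.
$$
In both cases $\delta(\Xi)\le n$. By Lemma \ref{Unbounded}, we can add elements to $\Xi$ one at a time until $\delta$ is equal to $n$. Lemma \ref{Minimal} then gives an \'etoile $e$ over $X$ with $\Xi\subset V_e\subset\mathcal H$. Thus $\Gamma_0\subset\Gamma_e\subset\Gamma$, which settles the case $r=n$.

Suppose that $r<n$, and that the quotient field $\Omega$ of $V_e$ contains $f=\sum_{j\ge i}t^{\lambda_j}$. Choose $m>0$ with $m\lambda_i\in\Gamma_0$. Then $f^mt^{-m\lambda_i}=1+g$, where $g$ is in the maximal ideal of $V_e$. The binomial series shows that $ft^{-\lambda_i}=(1+g)^{1/m}$ lies in $V_e$. So $\Omega$ contains $t^{\lambda_i}$ and $\sum_{j>i}t^{\lambda_j}$. By induction, all of the $\lambda_i$ are in $\Gamma_e$, and $\Gamma_e=\Gamma$.
\end{proof}

\section{\'Etoiles which are not determined by a valuation}\label{SecEx}

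We first show that passing to a model is necessary in dimension three.

\begin{Example}\label{Ex3} There are infinitely many \'etoiles over $\CC^3$ which induce the same valuation on $\mathcal O_{\CC^3,0}$.
\end{Example}

Take the chart $(x_1,x_2,x_3)=(t,ty,tz)$ of the blow up of the origin, and let $w=z-\exp(y)+1$. For $N\ge1$, consider the monomial valuation on $\CC\{t,y,w\}$ in which $t$, $y$ and $w$ have the values $(1,0,0)$, $(0,1,0)$ and $(N,0,1)$ in $\ZZ^3$, ordered lexicographically. These distinct valuations are induced by \'etoiles, by Section \ref{SecTr}. Suppose that $f\in\CC\{x_1,x_2,x_3\}$ has initial form $F$ of degree $m$. Then $F(1,y,\exp(y)-1)$ is a nonzero series, say of order $a$. The value of $f$ is $(m,a,0)$, which does not depend on $N$.

\begin{Example}\label{Ex4} For every $n\ge4$ there are an \'etoile $e$ over $\CC^n$, a prime ideal $Q$ of $V_e$, and a sequence of nonsingular models
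$$
\cdots\rightarrow Y_2\rightarrow Y_1\rightarrow Y_0=\CC^n
$$
with the following properties.
\begin{enumerate}
\item[1)] The neighborhoods of the points $e_{Y_m}$ are cofinal in $e$.
\item[2)] The center of $Q$ on $Y_m$ has dimension $2$ for $m$ even and $n-1$ for $m$ odd.
\item[3)] The value group of $\nu_Y$ is finitely generated for every model $Y$, while $\Gamma_e$ has $\QQ$ as a quotient.
\end{enumerate}
In particular, $e$ is not determined by its valuation on any model.
\end{Example}

Let $k=n-2\ge2$, and fix complex numbers $\lambda_2,\ldots,\lambda_k$ which are linearly independent over $\QQ$. We will define a chain of convergent power series rings in $n$ variables
$$
A_0\subset B_0\subset A_1\subset B_1\subset\cdots,\qquad A_m=\CC\{x_m,y_m,z_{m,1},\ldots,z_{m,k}\}.
$$
Let $\mu=x_0$. It will be a monomial in $x_m$ and $y_m$ for every $m$. To describe one step, write $x,y,z_i$ for the variables of $A_m$ and $x',y',z_i'$ for those of $A_{m+1}$. Define $A_m\subset B_m=\CC\{x,y,z_1',v_2,\ldots,v_k\}$ by
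\begin{equation}\label{Sub1}
z_1=\mu(z_1')^{m+2}v_2,\qquad z_2=\mu z_1',\qquad z_i=\mu z_1'v_i\quad(3\le i\le k).
\end{equation}
This is a composition of charts of blow ups of coordinate subspaces of codimension two. Define $B_m\subset A_{m+1}$ by
\begin{equation}\label{Sub2}
x=x'y',\qquad y=x',\qquad v_i=x'\big(z_i'+\exp(\lambda_iy')\big)\quad(2\le i\le k).
\end{equation}
Then $A_{m+1}$ is the local ring of the blow up of $(x,y,v_2,\ldots,v_k)$ at the point where $x/y=0$ and all $v_i/y=1$. Thus $A_m$ and $B_m$ are local rings of nonsingular sequences of local blow ups $Y_{2m}$ and $Y_{2m+1}$ of $\CC^n$. Let $V$ be the union of the chain.

\emph{The prime ideal $Q$.} Let $\mathfrak q_m=(z_{m,1},\ldots,z_{m,k})A_m$. We claim that
\begin{equation}\label{Centers}
\mathfrak q_{m+1}\cap B_m=z_1'B_m\qquad\mbox{and}\qquad z_1'B_m\cap A_m=\mathfrak q_m.
\end{equation}
The second formula is clear from (\ref{Sub1}). The first says that no nonzero $G\in\CC\{x,y,v_2,\ldots,v_k\}$ satisfies
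$$
G\big(x'y',x',x'\exp(\lambda_2y'),\ldots,x'\exp(\lambda_ky')\big)=0.
$$
This is Osgood's argument. Collecting powers of $x'$, each homogeneous part of $G$ would vanish at $(y',1,\exp(\lambda_2y'),\ldots,\exp(\lambda_ky'))$. But $y'$ and these exponentials are algebraically independent over $\CC$.

So $Q=\bigcup\mathfrak q_m$ is a prime ideal of $V$, whose contractions are given by (\ref{Centers}). By (\ref{Sub1}), $Q=\mu Q$. For $l\ge1$ the monomial $\mu$ involves both $x_l$ and $y_l$. Hence
\begin{equation}\label{Div}
Q=MQ\quad\mbox{for every $l$ and every monomial $M$ in $x_l$ and $y_l$.}
\end{equation}

\emph{The ring $V$ is a valuation ring.} We have $x_l^ay_l^b=x_{l+1}^{a+b}y_{l+1}^a$. The contracting eigenline of the map $(a,b)\mapsto(a+b,a)$ is irrational, and the expanding one passes through the interior of the positive quadrant. So the two entries of a high iterate of a nonzero integer vector have the same sign. Thus, of any two distinct monomials in $x_l$ and $y_l$, one properly divides the other at a later stage. A nonzero element of $\CC\{x_l,y_l\}$ is a finite sum of distinct monomials multiplied by units. It therefore becomes a monomial times a unit.

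Suppose that $f\in B_m$ is nonzero. Write $f=z_{m+1,1}^jg$, where $g$ is not divisible by $z_{m+1,1}$ in $B_m$. By (\ref{Centers}), $g=g_0+h$ with $0\ne g_0\in\CC\{x_{m+1},y_{m+1}\}$ and $h\in Q$. By the previous paragraph and (\ref{Div}), $g$ is a unit of $V$ times a monomial in $x_l$ and $y_l$, for $l$ large. Further, (\ref{Sub1}) and (\ref{Sub2}) give
\begin{equation}\label{Ram}
z_{m,1}=\mu\, x_{m+1}\,z_{m+1,1}^{m+2}\cdot\mbox{unit}.
\end{equation}
So for all large $l$, the element $f$ is a unit times a monomial in $x_l$, $y_l$ and $z_{l,1}$. Of any two such monomials, one divides the other in $V$. This follows from (\ref{Div}) if the exponents of $z_{l,1}$ differ, and from the previous paragraph if they agree. Hence $V$ is a valuation ring.

\emph{Conclusion.} By Lemma \ref{System}, the chain defines an \'etoile $e$ with $V_e=V$ for which 1) holds. Statement 2) is (\ref{Centers}).

The values of the elements of $V\setminus Q$ generate the group $\Gamma'\cong\ZZ^2$ with basis $\nu_e(x_0),\nu_e(y_0)$. The values of the nonzero elements of $B_m$ lie in $\Gamma'+\ZZ\nu_e(z_{m+1,1})$. Every ring $A_Y$ is contained in some $B_m$ by 1), so the value group of $\nu_Y$ is finitely generated. On the other hand, $\Gamma_e/\Gamma'$ is generated by the classes $\tau_m$ of the values of the $z_{m,1}$. These are positive by (\ref{Div}), and $\tau_m=(m+2)\tau_{m+1}$ by (\ref{Ram}). Thus $\Gamma_e/\Gamma'\cong\QQ$, which proves 3).

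By Theorem \ref{Main}, $e$ is not determined by its valuation on any model. In fact, by Proposition \ref{Unique}, on every model there are uncountably many \'etoiles with the same valuation as $e$.

\begin{thebibliography}{99}

\bibitem{Ab} S. Abhyankar, On the valuations centered in a local domain, Amer. J. Math. 78 (1956), 321 - 348.

\bibitem{BM} E. Bierstone and P. Milman, Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant, Invent. Math. 128 (1997), 207 - 302.

\bibitem{C1} S.D. Cutkosky, \'Etoiles and valuations, arXiv:1206.4255.

\bibitem{C2} S.D. Cutkosky, Local monomialization of analytic maps, Advances in Math. 307 (2017), 833 - 902.

\bibitem{DMM} L. van den Dries, A. Macintyre and D. Marker, The elementary theory of restricted analytic fields with exponentiation, Annals of Math. 140 (1994), 183 - 205.

\bibitem{EGA} A. Grothendieck and J. Dieudonn\'e, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, Publ. Math. IHES 24 (1965) and 32 (1967).

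\bibitem{HS} W. Heinzer and J. Sally, Extensions of valuations to the completion of a local domain, J. Pure Appl. Algebra 71 (1991), 175 - 185.

\bibitem{HOST} F.J. Herrera Govantes, M.A. Olalla Acosta, M. Spivakovsky and B. Teissier, Extending a valuation centred in a local domain to the formal completion, Proc. London Math. Soc. 105 (2012), 571 - 621.

\bibitem{H1} H. Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero, Annals of Math. 79 (1964), 109 - 326.

\bibitem{H2} H. Hironaka, La vo\^ute \'etoil\'ee, in Singularit\'es \`a Carg\`ese, Ast\'erisque 7 and 8 (1973).

\bibitem{HLT} H. Hironaka, M. Lejeune-Jalabert and B. Teissier, Platificateur local en g\'eom\'etrie analytique et aplatissement local, in Singularit\'es \`a Carg\`ese, Ast\'erisque 7 and 8 (1973).

\bibitem{K} F.-V. Kuhlmann, Value groups, residue fields, and bad places of rational function fields, Trans. Amer. Math. Soc. 356 (2004), 4559 - 4600.

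\bibitem{MS} S. MacLane and O.F.G. Schilling, Zero-dimensional branches of rank one on algebraic varieties, Annals of Math. 40 (1939), 507 - 520.

\bibitem{N} B.H. Neumann, On ordered division rings, Trans. Amer. Math. Soc. 66 (1949), 202 - 252.

\bibitem{O} W.F. Osgood, On functions of several complex variables, Trans. Amer. Math. Soc. 17 (1916), 1 - 8.

\bibitem{St} The Stacks Project Authors, The Stacks Project, https://stacks.math.columbia.edu.

\end{thebibliography}
\end{document}
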